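\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{SPACETIME CURVATURE AND THE HIGGS INSTABILITY DURING SLOW REHEATING: HOW CLOSE TO CONFORMAL?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vacuum stability during high-scale inflation requires a Higgs--curvature coupling $\xi_{\rm EW}\gtrsim0.06$. We show that slow reheating requires considerably more, because rare fluctuations that are harmless during inflation run away afterwards. In the classical-statistical approximation we derive a closed-form upper bound on the decay exponent, without dropping gradients or averaging over the oscillations of the curvature. If inflation ends at $H\approx10^{13}$ GeV and the barrier lies at $5\times10^{10}$ GeV, the limit rises to $\xi_{\rm EW}\gtrsim0.12$--$0.13$. As these two scales separate, every $\xi<1/6$ is eventually excluded, and a converse estimate shows that our power law for the approach to $1/6$ is sharp. For radiation-like expansion every $\xi>1/6$ is eventually excluded too.
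\end{abstract}

\section{Introduction}

For the measured Higgs and top masses, the Higgs self-coupling $\lambda$ of the Standard Model (SM) probably turns negative at $10^{10}$--$10^{12}$ GeV \cite{Buttazzo}. The Hubble rate $H$ of inflation may have been much larger, and the electroweak vacuum then relies on the term $\xi R\phi^2/2$ for its survival. If a region decays with probability
\begin{equation}
P\sim e^{-B}\,,\label{eq:P}
\end{equation}
and our past light cone contains $\mathcal N$ such regions, we need $B\gtrsim\ln\mathcal N$. Inflation bounds $\xi$ from below and the resonance that follows it bounds $\xi$ from above. This gave the window $0.1\lesssim\xi_{\rm EW}\lesssim\mathcal O(1)$ at the electroweak scale \cite{Markkanen,Herranen1,Herranen2}. A more accurate Hawking--Moss calculation has since placed the lower edge at $\xi_{\rm EW}\approx0.06$ \cite{Mantziris1}, and lattice simulations with a quadratic inflaton potential place the upper edge at $4$--$12$, depending on the top mass \cite{Figueroa}. In $R^2$ gravity, which we do not treat, the edges are near $0.1$ and below $2$ \cite{Mantziris2,Li}.

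These lower limits count only bubbles formed during inflation. Afterwards the barrier moves towards the origin in proportion to $H$, and it can overtake the field unless a thermal bath appears first. This mechanism was pointed out by Kamada \cite{Kamada}, and the evolution after inflation was also studied in Ref.~\cite{Espinosa}. Taken at face value, the estimate of Ref.~\cite{Kamada} restricts the reheating temperature for couplings up to $\xi\approx0.17$ when $H=10^{13}$ GeV. It cannot serve as a limit on $\xi$, however, since it omits gradients, as its author notes. A fluctuation of Hubble size at the end of inflation is soon inside the horizon, and larger ones are rarer. Indeed the estimate shows nothing special at $\xi=1/6$, where the expansion drops out of the field equation.

Here we obtain a limit that includes gradients. We construct a fluctuation whose statistical weight can be bounded in closed form, and prove that it runs away under the full nonlinear equation. The result is Eq.~(\ref{eq:main}), evaluated in Table~\ref{tab}.

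\section{Decay probability in curved space}

We treat the Higgs as a spectator in a flat Friedmann universe and follow one real component $\phi$. The other components and the gauge fields can consistently be set to zero. The potential is $\xi R\phi^2/2+V$, where $V$ is the renormalization group improved quartic term. All we need to know about it is that
\begin{equation}
-\partial_\phi V\geq\lambda_0\phi^3\qquad\text{for}\quad\phi\geq\phi_0\,,\label{eq:V}
\end{equation}
with $\lambda_0>0$. By decay we mean that $\phi$ diverges, which in the SM signals a fall into the true vacuum. We take $\xi$ to be the coupling at high scales, where its running is negligible. The running from the electroweak scale gives $1/6-\xi\approx1.2\,(1/6-\xi_{\rm EW})$, so the limit of Ref.~\cite{Mantziris1} is $\xi\gtrsim0.04$.

With $\chi=a\phi$ and conformal time $\eta$, the field equation is
\begin{equation}
\chi''-\nabla^2\chi-\delta\,\frac{a''}{a}\chi=-a^3\partial_\phi V\,,\qquad\delta\equiv1-6\xi\,.\label{eq:eom}
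\end{equation}
At a time when the self-interaction is still unimportant, the state is Gaussian, with Bunch--Davies mode functions $\chi_k$. Its Wigner function gives the initial data $(\chi,\chi')=(f_0,f_1)$ the weight $e^{-S}$, where
\begin{equation}
S=2\int\frac{d^3k}{(2\pi)^3}\,\big|\chi_k^*f_1(\mathbf k)-\chi_k'^*f_0(\mathbf k)\big|^2\,.\label{eq:S}
\end{equation}
We evolve the data with (\ref{eq:eom}), and $B$ is the infimum of $S$ over data that decay. Decay probabilities have been estimated in this way before \cite{Linde,Hertzberg,Flyover}.

This is the classical-statistical approximation, on which the lattice limits also rest \cite{Khlebnikov}. It is exact for the linear evolution, and it is appropriate when the relevant modes are highly occupied by the time the interaction matters. That is our regime, since amplification will reduce $B$ to less than a fiftieth of its vacuum value $8\pi^2/(3\lambda_0)$. We adopt the approximation throughout, and we do not compute the prefactor in (\ref{eq:P}).

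To bound $B$ from above it is enough to exhibit one decaying configuration. We use an old device from the theory of nonlinear waves \cite{Keller}. If the data are constant in a ball of comoving radius $\ell$, causality makes the solution exactly homogeneous in the cone above that ball. Hence \textit{the vacuum decays if the homogeneous solution diverges within a conformal time $\ell$}. With a slightly larger ball the divergence fills a region of finite size.

Outside the ball the profile is ours to choose. We take the Riesz equilibrium potential \cite{Landkof}, whose Fourier transform is $F(k)=2\pi^2\ell J_1(k\ell)/k^2$. Two standard Bessel integrals give
\begin{equation}
F(r)=\frac{\ell}{r}\int_0^\infty\frac{dk}{k}J_1(k\ell)\sin kr=1\quad(r\leq\ell)\,,\qquad
\int\frac{d^3k}{(2\pi)^3}\,kF(k)^2=\pi^2\ell^2\,.\label{eq:F}
\end{equation}

\section{Fluctuations during inflation}

Let $0<\xi<1/6$, so that $0<\delta<1$. We impose the data at a time $t_1$ a few e-folds before the end of inflation, and take the background to be de Sitter space until then, with $\eta=-1/(aH)$. The growing homogeneous mode is $\chi\propto a^\gamma$, where
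\begin{equation}
\gamma=\nu-\tfrac12\,,\qquad\nu=\sqrt{\tfrac94-12\xi}\,,\qquad\gamma(1+\gamma)=2\delta\,.
\end{equation}
Note that $\delta<\gamma<1$. We choose $f_0=AF$ and $f_1=sAF$, with $A>0$ and $s=\gamma/(-\eta)$.

The weight (\ref{eq:S}) then involves only $D=\chi_k'-s\chi_k$. Since $s'+s^2=\delta a''/a$, the mode equation gives $D'=-k^2\chi_k-sD$, and therefore
\begin{equation}
D''+\omega^2D=0\,,\qquad\omega^2=k^2+\frac{\gamma(1-\gamma)}{\eta^2}\,.
\end{equation}
We now use Sonin's monotonicity argument. For any constant phase $\alpha$, put $d={\rm Re}(e^{i\alpha}D)$ and $E=d^2+d'^2/\omega^2$. Then $E'=-(\omega^2)'d'^2/\omega^4\leq0$, while $E\to k/2$ in the far past. Thus $|D|^2\leq k/2$ for every $k$, and (\ref{eq:F}) gives
\begin{equation}
S\leq\pi^2\ell^2A^2\,.\label{eq:cost}
\end{equation}

It remains to follow the homogeneous equation $\ddot\phi+3H\dot\phi+6\xi(\dot H+2H^2)\phi=-\partial_\phi V$. We provisionally use (\ref{eq:V}) for all $\phi>0$, and check at the end that the solution never drops below $\phi_0$. The curvature term will oscillate and change sign after inflation, but $\dot H$ can be removed altogether. In terms of $y=a^{6\xi}\phi=a^{-\delta}\chi$ we find
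\begin{equation}
\ddot y+(1+2\delta)H\dot y-\delta(1-\delta)H^2y=-a^{6\xi}\partial_\phi V\,.
\end{equation}
So \textit{for $0<\xi<1/6$ the variable $y$ is tachyonic in every expansion history}. With $\Pi=a^{1+2\delta}\dot y$ and $N=\ln a$ this becomes
\begin{equation}
\frac{dy}{dN}=\frac{\Pi}{a^{1+2\delta}H}\,,\qquad
\frac{d\Pi}{dN}\geq\delta(1-\delta)a^{1+2\delta}Hy+\lambda_0\frac{a^{4\delta-1}}{H}y^3\,.\label{eq:sys}
\end{equation}
Both $y$ and $\Pi$ start out positive and remain so.

Let $t_e$ mark the end of inflation, with $a(t_e)=1$ and $H(t_e)=H_e$, and let $X=1/a(t_1)$. Between $t_1$ and $t_e$ we assume only that $\dot H\leq0$. Then $u=d\ln y/dN$ obeys
\begin{equation}
\frac{du}{dN}\geq\delta(1-\delta)-(1+2\delta)u-u^2\,.
\end{equation}
The right-hand side vanishes at the initial value $u=\gamma-\delta$, so $u$ cannot fall below this value. Using also $H\geq H_e$, we have
\begin{equation}
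\chi(t_e)\geq AX^\gamma\,,\qquad u(t_e)\geq\gamma-\delta\,,\qquad\eta_e-\eta_1\leq\frac{X-1}{H_e}\,.\label{eq:end}
\end{equation}

\section{Instability after inflation}

Suppose that reheating is slow, so that (\ref{eq:eom}) holds without a thermal mass until some time $t_*$. Let the average equation of state be $0\leq w\leq1/3$, which covers oscillations in quadratic and quartic inflaton potentials. More precisely, we assume that for $t_e\leq t\leq t_*$
\begin{equation}
\kappa\bar H\leq H\leq\bar H\,,\qquad\bar H=H_e\,a^{-1-1/p}\,,\qquad p=\frac{2}{1+3w}\in[1,2]\,,\label{eq:env}
\end{equation}
for some $0<\kappa\leq1$. The upper inequality is automatic if $t_e$ is chosen where $a^{1+1/p}H$ is largest. The number $\kappa$ then measures the deepest dip of $H$ below the power law, and no condition is placed on $R$. We write
\begin{equation}
\tau=a^{1/p}\,,\qquad H_*=\bar H(t_*)\,,\qquad\tau_*=(H_e/H_*)^{1/(p+1)}\,.
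\end{equation}

The right-hand sides of (\ref{eq:sys}) increase with $y$ and $\Pi$. By the comparison theorem for such systems \cite{Walter}, we get a lower bound on the solution if we replace $1/H$ by $1/\bar H$, replace $H$ by $\kappa\bar H$, and start from equality in (\ref{eq:end}). For $\chi=a^\delta y$ the comparison problem reads
\begin{equation}
\frac{d^2\chi}{d\tau^2}=\frac{\sigma^2-\frac14}{\tau^2}\chi+\frac{\lambda_0p^2}{H_e^2}\chi^3\,,\qquad
\sigma^2=\left(\tfrac12-p\delta\right)^2+\kappa p^2\delta(1-\delta)\,,\label{eq:comp}
\end{equation}
with $\chi=AX^\gamma$ and $d\chi/d\tau=p\gamma\chi$ at $\tau=1$. Here $\sigma^2-1/4\leq\delta p(p-1)$, with equality for $\kappa=1$, so that $0<\sigma<3/2$. Without the cubic term the solution is $AX^\gamma g(\tau)$, where
\begin{align}
g(\tau)&=\sum_\pm c_\pm\tau^{1/2\pm\sigma}\,,\qquad c_\pm=\frac12\pm\frac{p\gamma-1/2}{2\sigma}\,,\\
I(\tau)&\equiv\int_1^\tau g\,d\tau=\sum_\pm c_\pm\frac{\tau^{3/2\pm\sigma}-1}{3/2\pm\sigma}\,.\label{eq:I}
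\end{align}

We need two properties of $g$. First, $m=\tau g_\tau/g$ satisfies
\begin{equation}
\tau m_\tau=\sigma^2-\tfrac14+m-m^2\,,\qquad m(1)=p\gamma\,.\label{eq:m}
\end{equation}
The right-hand side is positive at $m=p\delta$ and non-positive at $m=p$, so $p\delta\leq m\leq p$. Hence $g$ increases, $g/\tau^p$ does not increase, and $I<\tau g$.

Second, $G=Ig_\tau/g^2$ stays below one. It starts from zero and obeys
\begin{equation}
G_\tau=\frac{g_\tau}{g}\left[1+G\left(\frac{\sigma^2-1/4}{m^2}-2\right)\right].
\end{equation}
Suppose it reached $G=1$. Since $I<\tau g$ implies $G<m$, we would have $m>1$ there, and so $m^2>p\delta$. This gives $(\sigma^2-1/4)/m^2<1$ and $G_\tau<0$, which is impossible at a first crossing.

Now write the solution of (\ref{eq:comp}) as $\chi=AX^\gamma gz$, and use $\theta=\sqrt{\lambda_0}\,pAX^\gamma I(\tau)/H_e$ as the time variable. The equation becomes
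\begin{equation}
z_{\theta\theta}+\frac{3G}{\theta}z_\theta=z^3\,,\qquad z(0)=1\,,\quad z_\theta(0)=0\,.
\end{equation}
Its solution has $z_\theta\geq0$, so $G\leq1$ implies $(\theta^3z_\theta)_\theta\geq\theta^3z^3$. The corresponding equality is solved by $(1-\theta^2/8)^{-1}$, which is Fubini's solution \cite{Fubini} in real time. Integrating the inequality twice and iterating gives $z\geq(1-\theta^2/8)^{-1}$. The field therefore diverges no later than $\theta=\sqrt8$, and this happens by $t_*$ if we take
\begin{equation}
A=\sqrt{\frac{8}{\lambda_0}}\;\frac{H_e}{pX^\gamma I(\tau_*)}\,.\label{eq:A}
\end{equation}

We can now justify the use of (\ref{eq:V}). Before $t_e$ we have $\phi\geq AX^\gamma a^{\gamma-1}$, and afterwards $\phi\geq AX^\gamma g/\tau^p$. This lower bound never increases with time, so $\phi\geq\phi_0$ throughout provided that
\begin{equation}
H_*\geq\phi_0\sqrt{\frac{\lambda_0}{8}}\;\frac{pI(\tau_*)}{\tau_*g(\tau_*)}\,.\label{eq:Hs}
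\end{equation}
The last factor is always less than two.

By (\ref{eq:end}) and (\ref{eq:env}), the conformal time from $t_1$ to $t_*$ is at most $\ell=[X-1+p(\tau_*-1)/\kappa]/H_e$. Inserting this radius and (\ref{eq:A}) into (\ref{eq:cost}), we arrive at our main result: \textit{for $0<\xi<1/6$, under the conditions (\ref{eq:V}), (\ref{eq:env}) and (\ref{eq:Hs}), the exponent for decay by the time $t_*$ satisfies}
\begin{equation}
B\leq\frac{8\pi^2}{\lambda_0}\left[\frac{X-1+p(\tau_*-1)/\kappa}{pX^\gamma I(\tau_*)}\right]^2 .\label{eq:main}
\end{equation}

The coefficient $c_+$ is positive, because $\sigma>1/2-p\delta>1/2-p\gamma$. With $X=\tau_*$ the right-hand side of (\ref{eq:main}) therefore falls as $\tau_*^{-2(\nu+\sigma)}$. For any fixed $\kappa$, \textit{every $0<\xi<1/6$ is excluded once $H_e/H_*$ is large enough}. For $\kappa=1$ the function $g$ is convex, so $I\geq p\gamma(\tau-1)^2/2$, and the same choice of $X$ gives the simpler but weaker form
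\begin{equation}
B\leq\frac{128\pi^2}{\lambda_0(1-6\xi)^2(\tau_*-1)^2}\,.\label{eq:simple}
\end{equation}

\section{Limits on the non-minimal coupling}

Near its maximum $\phi_{\rm max}$ the SM potential has $-\partial_\phi V\approx b\,\phi^3\ln(\phi^2/\phi_{\rm max}^2)$, with $b\approx0.16/(4\pi)^2$ \cite{Espinosa}. We accordingly take $\phi_0=10\phi_{\rm max}$ and $\lambda_0=0.004$. For all entries of Table~\ref{tab} the last factor in (\ref{eq:Hs}) is below one, so $H_*=0.23\,\phi_{\rm max}$ is admissible. With $\phi_{\rm max}=5\times10^{10}$ GeV \cite{Espinosa} this is $H_*\approx10^{10}$ GeV, and $H_e\approx10^{13}$ GeV corresponds to $H_e/H_*\approx10^3$. Since $\phi_{\rm max}$ is sensitive to the top mass, we also show a decade on either side.

For $w=0$ and a reheating temperature $T_R$, the decay products of the inflaton have at most the temperature $T\approx0.6(HM_{\rm Pl}T_R^2)^{1/4}$ \cite{Kamada}. If $T_R\lesssim10^5$ GeV, then $T\lesssim0.2H$ down to $H_*\approx10^{10}$ GeV and the thermal mass is negligible. For larger $T_R$ one should raise $H_*$ in proportion to $T_R^{2/3}$. For $w=1/3$ the energy must reside in the inflaton or in a hidden sector until $t_*$.

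The number of regions is $\mathcal N\approx(\eta_0/\ell)^3$, where $\eta_0\approx3.2/(a_0H_0)$ is the present conformal time. For $w=0$, entropy conservation gives
\begin{equation}
\frac{a_eH_e}{a_0H_0}\approx1.5\times10^{21}\left(\frac{T_R}{\rm GeV}\,\frac{H_e}{10^{13}\,{\rm GeV}}\right)^{1/3},
\end{equation}
and for $w=1/3$ the ratio is larger. Hence $\ln\mathcal N>130$ in all cases of the table, as long as $T_R\geq10$ MeV and $H_*\geq10^9$ GeV. We regard a coupling as excluded if $B<130$.

\begin{table}[t]
\caption{\label{tab}Couplings $\xi$ at high scales up to which the vacuum decays. The right-hand side of (\ref{eq:main}) for $\lambda_0=0.004$ and $X=12$, rounded up, is shown in brackets. Inflation alone excludes $\xi\lesssim0.04$.}
\begin{center}
\begin{tabular}{|cc||ccc|}
\hline
$w$ & $\kappa$ & $H_e/H_*=10^2$ & $H_e/H_*=10^3$ & $H_e/H_*=10^4$\\\hline
$0$ & $1$ & $0.067\ (121)$ & $0.120\ (113)$ & $0.144\ (114)$\\
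$0$ & $0.7$ & $0.055\ (122)$ & $0.108\ (123)$ & $0.134\ (117)$\\
$1/3$ & $1$ & $0.055\ (114)$ & $0.123\ (119)$ & $0.150\ (117)$\\\hline
\end{tabular}
\end{center}
\end{table}

Each entry is a direct substitution into (\ref{eq:main}). For example, $w=0$, $\kappa=1$, $\tau_*=10$ and $\xi=0.12$ give $\sigma=0.9$, $\gamma=0.4$, $c_+=2/3$ and $I=71.2$, whence $\lambda_0B\leq0.45$. For $\xi=0.1$ the same case gives $B<30$, whereas the Hawking--Moss exponent $96\pi^2\xi^2/|\lambda|$ is about $950$ for $|\lambda|=0.01$. The second row illustrates how much is lost if oscillations push $H$ as far as $30\%$ below the power law.

All smaller positive couplings are excluded as well. For $\kappa p\geq1$ both $\gamma$ and $\sigma^2$ are non-decreasing in $\delta$, and by (\ref{eq:m}) so is $m$. Lowering $\xi$ therefore increases $X^\gamma I$ in (\ref{eq:main}) and decreases $I/g$ in (\ref{eq:Hs}).

The method also gives an upper limit if $R=0$ from $t_e$ to $t_*$, so that $p=\kappa=1$. Let $\xi>1/6$ and $H_*\geq\phi_0\sqrt{\lambda_0/8}$. At $t_e$ we take $f_0=0$, with $f_1=v$ inside a ball of radius $\ell=(\tau_*-1)/H_e$ and $f_1=0$ outside, a velocity fluctuation as in Ref.~\cite{Flyover}. Then $\chi'^2\geq v^2+\lambda_0\chi^4/2$, and the field diverges within the time $\ell$ if
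\begin{equation}
\lambda_0v^2\ell^4=2K^4\,,\qquad K=\int_0^\infty\frac{dx}{\sqrt{1+x^4}}\approx1.854\,.
\end{equation}
Here $\phi\geq v(\tau-1)/(H_e\tau)$ exceeds $\phi_0$ once $\tau\geq3$. The initial stretch where (\ref{eq:V}) does not apply shifts $v$ by a relative amount $\mathcal O(\phi_0^2/H_e^2)$, which we drop. The ball has the Fourier transform $4\pi\ell^2j_1(k\ell)/k$, so (\ref{eq:S}) gives
\begin{equation}
B\leq\frac{32K^4}{\lambda_0}\int_0^\infty\frac{dk}{k}\,j_1^2(k\ell)\;k|\chi_k(t_e)|^2\,.\label{eq:up}
\end{equation}
For $\xi>1/6$ we have ${\rm Re}\,\nu<1/2$. Thus $k|\chi_k|^2$ is bounded and tends to zero with $k$, and linear evolution through a transition of finite duration preserves both properties. By dominated convergence the bound vanishes as $\ell\to\infty$. \textit{For radiation-like expansion, every $\xi>1/6$ is also excluded once $H_e/H_*$ is large enough.}

For the abrupt transition from de Sitter space considered in Ref.~\cite{Herranen2} this can be made explicit. Let $\xi>3/16$ and $\tilde\nu=\sqrt{12\xi-9/4}$. As a function of $\ln(-\eta)$, the combination $\chi_k/\sqrt{-\eta}$ is an oscillator with the increasing squared frequency $k^2\eta^2+\tilde\nu^2$. By Sonin's argument it is bounded by its amplitude at $\eta\to0$. That amplitude is $(\sqrt{1+n}+\sqrt n)/\sqrt{2\tilde\nu}$, where $n=1/(e^{2\pi\tilde\nu}-1)$ is the usual de Sitter occupation number. Hence $|\chi_k(t_e)|^2\leq\coth(\pi\tilde\nu/2)/(2\tilde\nu H_e)$, and $\int_0^\infty j_1^2\,dx=\pi/6$ gives
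\begin{equation}
B\leq\frac{8\pi K^4}{3\lambda_0}\,\frac{\coth(\pi\tilde\nu/2)}{\tilde\nu\,(\tau_*-1)}\,.
\end{equation}
This excludes $\xi\geq3.5$ for $H_e/H_*=10^3$, and $\xi\geq0.51$ for $H_e/H_*=10^4$.

\section{Stability near the conformal point}

According to (\ref{eq:simple}), the exponent collapses when $\delta\tau_*\gg1$. We now show that no fluctuation, however inhomogeneous, can make it collapse when $|\delta|\tau_*\ll1$. We take de Sitter space followed by the exact power law, $X=\tau_*$, and any even potential with $|\partial_\phi^2V|\leq3\lambda_1\phi^2$. We may assume $|\delta|\leq1/4$. Below, $C$ stands for numerical constants.

We use two known facts \cite{Strichartz,Lindblad}. The first is Strichartz's inequality. Combined with the Sobolev embedding $\dot H^{1/2}\subset L^3$ and its dual, it states that a solution of $\chi''-\nabla^2\chi=Q_1+Q_2$ obeys
\begin{equation}
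\|\chi\|_{L^4_{\eta,x}}+\sup_\eta\|\chi\|_{L^3_x}\leq C\left(\|f\|+\|Q_1\|_{L^{4/3}_{\eta,x}}+\int d\eta\,\|Q_2\|_{L^{3/2}_x}\right),\label{eq:str}
\end{equation}
where $\|f\|^2=\int d^3k\,(k|f_0|^2+|f_1|^2/k)$. The second is that a solution of the cubic wave equation with finite $\|f\|$ cannot blow up while its $L^4_{\eta,x}$ norm remains bounded.

Consider the backward light cone of any point with $t\leq t_*$. Its base at $t_1$ has radius at most $3|\eta_1|=3\tau_*/H_e$. Data of weight $S$ have the form $f_0(\mathbf k)=\alpha_{\mathbf k}\chi_k+\alpha^*_{-\mathbf k}\chi_k^*$, and likewise for $f_1$ with $\chi_k'$, where $S=2\int d^3k\,|\alpha_{\mathbf k}|^2/(2\pi)^3$. We split them at $k|\eta_1|=1$.

For the short modes $|\chi_k|^2\leq C/k$ and $|\chi_k'|^2\leq Ck$, so they contribute at most $C\sqrt S$ to $\|f\|$. For the long modes, ${\rm Re}\,\nu<1$ gives $|\chi_k|+|\eta_1\chi_k'|\leq C|\eta_1|^{-1/2}/k$. By the Cauchy--Schwarz inequality their part of the data obeys $|f_0|\leq C\sqrt S/|\eta_1|$ and $|\nabla f_0|+|f_1|\leq C\sqrt S/\eta_1^2$ at every point. Cut off smoothly outside the radius $3|\eta_1|$, this part also has norm at most $C\sqrt S$. The cutoff does not affect the cone, so we may assume $\|f\|\leq C\sqrt S$.

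Let $Y$ be the left-hand side of (\ref{eq:str}) restricted to the cone. Inside the cone we take $Q_1=-a^3\partial_\phi V$ and $Q_2=\delta(a''/a)\chi$, and outside it we set both to zero. Then $|Q_1|\leq\lambda_1|\chi|^3$. On each time slice H\"older's inequality gives $\|\chi\|_{L^{3/2}}\leq C(\tau_*/H_e)\|\chi\|_{L^3}$, and $\int d\eta\,|a''/a|\leq3H_e$. Therefore
\begin{equation}
Y\leq C\left(\sqrt S+|\delta|\tau_*Y+\lambda_1Y^3\right).
\end{equation}
If $C|\delta|\tau_*\leq1/2$ and $64C^3\lambda_1S<1$, this inequality forbids the value $Y=4C\sqrt S$. Since $Y$ starts below that value and depends continuously on the final time, it stays bounded and there is no decay. In other words, there are numerical constants $c_1,c_2>0$ such that the exponent for decay by $t_*$ obeys
\begin{equation}
B\geq\frac{c_2}{\lambda_1}\qquad\text{whenever}\qquad|1-6\xi|\leq c_1\left(\frac{H_*}{H_e}\right)^{1/(p+1)}.\label{eq:conv}
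\end{equation}
Together with (\ref{eq:simple}), this shows that \textit{the instability sets in at $1-6\xi\sim(H_*/H_e)^{1/(p+1)}$, and the power cannot be improved}. It is $1/3$ for $w=0$. Estimates without gradients miss this protected neighbourhood of $\xi=1/6$. We have not evaluated $c_1$ and $c_2$, so (\ref{eq:conv}) does not certify a particular numerical interval as safe.

\section{Conclusions}

A coupling that protects the electroweak vacuum during inflation need not protect it during slow reheating. In the classical-statistical approximation, and to exponential accuracy, (\ref{eq:main}) turns this into a limit on $\xi$ for every expansion history that satisfies (\ref{eq:env}). The limit approaches the conformal value as a power of $H_*/H_e$, which we have determined for a constant equation of state. For radiation-like expansion the window closes from both sides, and an abrupt transition with $H_e/H_*=10^4$ leaves at most $0.15\lesssim\xi\lesssim0.51$. We do not improve the upper limit for $w=0$, nor either limit when reheating is fast.

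For matter-like expansion with $H_e\approx10^{13}$ GeV, $\phi_{\rm max}\approx5\times10^{10}$ GeV and $T_R\lesssim10^5$ GeV, the lower limit at high scales rises from $0.04$ to $0.11$--$0.12$, where the range corresponds to $0.7\leq\kappa\leq1$. At the electroweak scale, the limits $0.1$ of Ref.~\cite{Markkanen} and $0.06$ of Ref.~\cite{Mantziris1} are then replaced by
\begin{equation}
\xi_{\rm EW}\gtrsim0.12\text{--}0.13\,.
\end{equation}

\end{document}
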